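\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Finite temperature dynamic susceptibility of the free Bose gas:
uniform exponential convergence and exact line shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamic susceptibility of the free Bose gas is approximated by a sum
of $N$ elementary terms with a relative error proved to be at most
$7(N+3)^2\,2^{-N}$ for all momenta, energies and temperatures, on both
sides of the Bose--Einstein transition. The smallest error attainable by
sums of this form is shown to be $H^{N+o(N)}$, where $H=1/9.28902\ldots$
is Halphen's constant. The sign changes of the real part, its monotonicity
above the recoil energy and a sharp upper bound for it are then
established. Consequences for the Random Phase Approximation and for the
sum rules close the analysis.
\end{abstract}

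\pagebreak

Bragg spectroscopy gives access to the density response of ultracold
atoms~\cite{stenger}, and box traps now provide Bose gases that are nearly
homogeneous~\cite{gaunt}. For weak interactions this response is usually
described in the Random Phase Approximation (RPA), whose input is the
susceptibility $\chi(q,\omega;T)$ of the free gas. The imaginary part of
$\chi$ is elementary~\cite{mp0}, but no elementary expression is known for
the real part.

Mazzanti and Polls~\cite{mp} evaluated the real part by quadrature and by a
series of arctangents of the Khanna--Glyde type~\cite{kg}. Their series
converges slowly above the transition temperature $T_c$ and cannot be used
below it. Other expansions do reach the condensed phase, but each has a
limitation. The fugacity series of Kummer functions~\cite{hore,bosse} has
terms of order $l^{-3/2}$ for $T\le T_c$, so $N$ terms leave an error of
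order $N^{-1/2}$. Subtracted sums over the poles of the Bose distribution,
and the long wavelength forms associated with them~\cite{sk,fliesser},
converge algebraically or apply in a restricted range. The zeta function
series that Chang and Peres~\cite{chang} found for an equivalent random walk
integral has a finite radius of convergence. For the Maxwell distribution,
exponential convergence with a uniform relative error has been proved for
the underlying complex error function~\cite{azah}, while global
approximations for the Fermi gas are still being developed~\cite{chapman}.
To our knowledge, no approximation for the Bose gas has been shown to
converge exponentially and uniformly in $q$, $\omega$ and $T$.

In this work we construct such an approximation and determine the best
possible rate for its form. We also prove the line shape that was described
in~\cite{mp} from computed curves. The starting point is the replacement of
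a Wiener--Hopf kernel by a rational function, a known device that has been
developed in~\cite{abrahams,kisil}. The rational approximations of the
exponential used here go back to Cody, Meinardus and Varga~\cite{cmv}, and
truncated exponential series have been applied to the Fermi function
in~\cite{croy}. The main new ingredient is a representation of the response
through a power series with positive, decreasing coefficients. It yields a
lower bound on the modulus of the response that survives the limits
$q\to0$, $\omega\to\infty$, $T\to T_c$ and $T\to\infty$.

We adopt the units of~\cite{mp} and omit the tildes, so that momenta are
measured in $\rho^{1/3}$, and energies and temperatures in $\rho^{2/3}/2m$.
For ${\rm Im}\,\omega>0$ the susceptibility per particle is
\begin{align}
\chi&=\frac{2n_0q^2}{\omega^2-q^4}+\chi_{nc}\ ,\label{a1}\\
\chi_{nc}&=\int\!\frac{d{\bf p}}{(2\pi)^3}\,n(p^2/T)
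\left[\frac1{\omega-q^2-2{\bf p}\cdot{\bf q}}
-\frac1{\omega+q^2-2{\bf p}\cdot{\bf q}}\right] ,\label{a2}
\end{align}
with $n(u)=z/(e^u-z)$. The fugacity $z$ and the condensate fraction $n_0$
obey
\begin{equation}
1-n_0=(T/4\pi)^{3/2}g_{3/2}(z)\ ,\qquad g_s(z)=\sum_{l\ge1}z^l\,l^{-s}\ ,
\label{a3}
\end{equation}
where $z=1$ for $T\le T_c$, while $z<1$ and $n_0=0$ for $T>T_c$. Real
energies are reached from above, and the singular points $\omega=\pm q^2$
are excluded when $z=1$. Integration over the components of ${\bf p}$ normal
to ${\bf q}$ gives
\begin{equation}
\chi_{nc}=\frac{T}{16\pi^2q}\,[\Phi(Y_-)-\Phi(Y_+)]\ ,\qquad
\Phi(w)=\int_{-\infty}^\infty\frac{L(x)\,dx}{w-x}\ ,\label{a4}
\end{equation}
where
\begin{equation}
L(x)=-\ln\big(1-ze^{-x^2}\big)\ ,\qquad
Y_\pm=\frac{\omega\pm q^2}{2q\sqrt T}\ ,\qquad
Y_+-Y_-=Q=\frac q{\sqrt T}\ .\label{a5}
\end{equation}

Let $a_1,\dots,a_N$ and $b_1,\dots,b_N$ be two lists of numbers, each closed
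under complex conjugation. All of them have positive real part, except that
$a_k=0$ is allowed. They may depend on $T$, but not on $q$ or $\omega$. With
principal logarithms, define
\begin{equation}
\begin{split}
\chi_N&=\frac{T}{16\pi^2q}\,[\Phi_N(Y_-)-\Phi_N(Y_+)]\ ,\\
\Phi_N(w)&=2\pi i\sum_{k=1}^N\big[\ln(w+ia_k)-\ln(w+ib_k)\big]\ .
\end{split}\label{b1}
\end{equation}
At real energies the real part is a sum of arctangents, as in~\cite{mp},
\begin{equation}
{\rm Re}\,\chi_N=\frac{T}{8\pi q}\sum_{k=1}^N
\big[A(Y_-,a_k)-A(Y_-,b_k)-A(Y_+,a_k)+A(Y_+,b_k)\big]\ ,\label{b2}
\end{equation}
with $A(Y,a)=\tan^{-1}[(Y-{\rm Im}\,a)/{\rm Re}\,a]$ and
$A(Y,0)=\frac\pi2\,{\rm sgn}\,Y$. The static susceptibility, whose
divergence spoils the series of~\cite{mp} below $T_c$, is not needed.

The function $\Phi_N$ is analytic in the upper half plane, is $O(1/w)$ at
infinity, and has at most a logarithmic singularity at the origin. On the
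real axis
\begin{equation}
{\rm Im}\,\Phi_N(x)=\pi\ln P(x^2)\ ,\qquad
P(u)=\prod_{k=1}^N\frac{u+a_k^2}{u+b_k^2}\ .\label{b3}
\end{equation}
By Cauchy's theorem, $\chi_N$ is therefore exactly what Eq.~(\ref{a4}) gives
when $L(x)$ is replaced by $L_N(x)=-\ln P(x^2)$.

The first result concerns an explicit choice of the coefficients. Let
$e_N(u)=\sum_{j=0}^Nu^j/j!$, and take the $a_k$ and $b_k$ from the roots of
\begin{equation}
e_N(-a_k^2)=z\ ,\qquad e_N(-b_k^2)=0\ ,\label{b4}
\end{equation}
so that $P=1-z/e_N$. This choice is admissible because $e_N(u)>1$ for $u>0$,
and a single set of roots serves the whole condensed phase. Then, {\em for
every $N\ge5$, $q>0$, $T>0$ and ${\rm Im}\,\omega\ge0$},
\begin{equation}
|\chi_N-\chi_{nc}|\le7\,(N+3)^2\,2^{-N}\,|\chi_{nc}|\ .\label{R1}
\end{equation}
Thus $N=50$ guarantees a relative error below $2\times10^{-11}$ everywhere.

The second result identifies the best rate. Let $E_N(T)$ be the infimum,
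over all admissible lists, of
$\sup_{q,\omega}|\chi_N-\chi_{nc}|/|\chi_{nc}|$. Then, {\em for every
$T>0$},
\begin{equation}
\lim_{N\to\infty}E_N(T)^{1/N}
=\lim_{N\to\infty}\Big[\sup_{T'>0}E_N(T')\Big]^{1/N}
=H=\frac1{9.28902\ldots}\ .\label{R2}
\end{equation}
Each term can asymptotically gain almost one decimal digit, and no more. The
rate is the same in the classical, critical and condensed regimes.

Both proofs begin with an exact expression for $\Phi'$. Take $z<1$, $y>0$
and $v=y^2$, and write $F(y)={\rm Re}\,\Phi(y)$. Since $L'(x)=-2x\,n(x^2)$,
\begin{equation}
F'(y)=-2\sqrt\pi\,h(v)\ ,\qquad
h(v)=\frac1{\sqrt\pi}\,{\mathcal P}\!\!\int_0^\infty
\frac{\sqrt u\;n(u)}{v-u}\,du\ ,\label{c1}
\end{equation}
where ${\mathcal P}$ denotes the principal value. We use
$u/(v-u)=-1+v/(v-u)$, together with
\[
{\mathcal P}\!\!\int_0^\infty\frac{u^{-1/2}\,du}{v-u}=0\ ,\qquad
\frac{n(u)-n(v)}{v-u}=n(v)\int_0^1dt\,e^{tv}\sum_{j\ge0}z^je^{-(j+t)u}\ .
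\]
The integral over $u$ can then be done term by term, with the result
\[
h(v)=-g_{1/2}(z)+n(v)\int_0^1dt\;v\,e^{tv}\sum_{j\ge0}z^j(j+t)^{-1/2}\ .
\]
An integration by parts, with $e^{tv}-1$ as the primitive of $ve^{tv}$,
leads to
\begin{equation}
h(v)=n(v)K(v)\ ,\qquad
K(v)=-\gamma+\sum_{m\ge1}c_m\frac{v^m}{m!}\ ,\label{c2}
\end{equation}
where
\begin{align}
c_m&=\frac12\int_0^1t^m\lambda(t)\,dt\ ,\qquad
\lambda(t)=\sum_{j\ge0}\frac{z^j}{(j+t)^{3/2}}\ ,\label{c3}\\
\gamma&=\frac{1-z}z\,g_{1/2}(z)
=\sum_{j\ge1}(1-z^j)\big[j^{-1/2}-(j+1)^{-1/2}\big]\ .\label{c4}
\end{align}
The last sum shows that $0\le\gamma\le1$, and it defines $\gamma=0$ at
$z=1$. The $c_m$ decrease strictly with $m$. From
$t^{-3/2}\le\lambda(t)\le t^{-3/2}\lambda(1)$ one also gets
\begin{equation}
\frac1{2m-1}\le c_m\le\frac{\lambda(1)}{2m-1}\ ,\qquad
\lambda(1)=\frac{g_{3/2}(z)}z\ ,\label{c5}
\end{equation}
so $K$ is entire. The coefficient $c_1$ is largest at $z=1$, where
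\begin{equation}
c_1=\sum_{j\ge0}\Big[2\sqrt{j+1}-2\sqrt j-\frac1{\sqrt{j+1}}\Big]
=|\zeta(1/2)|=1.4603\ldots\label{c6}
\end{equation}
Adding ${\rm Im}\,\Phi'=-\pi L'$ and continuing analytically, one obtains
\begin{equation}
\Phi'(w)=-2\sqrt\pi\;n(w^2)\,\big[K(w^2)-i\sqrt\pi\,w\big]\label{c7}
\end{equation}
in the whole upper half plane. Letting $z\to1$ extends this identity, and
with it $F'(y)=-2\sqrt\pi\,n(y^2)K(y^2)$, to $T\le T_c$.

A lower bound on $|\chi_{nc}|$ now follows by comparing Taylor coefficients.
For $z<1$ and real $y$, Eq.~(\ref{c7}) gives
\[
{\rm Re}\,[-(y+i)^2\Phi'(y)]
=\frac{2\sqrt\pi\,z}{e^v-z}\,\big[(v-1)K(v)+2\sqrt\pi\,v\big]\ .
\]
The constant term of the bracket is $\gamma\ge1-z$. The coefficient of $v$
is $2\sqrt\pi-\gamma-c_1>1$. For $m\ge2$, the coefficient of $v^m/m!$ is
\[
mc_{m-1}-c_m=\frac12\int_0^1t^{m-1}(m-t)\lambda(t)\,dt
\ge\frac m{2m-3}-\frac1{2m-1}>\frac12\ .
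\]
Hence the bracket is at least $(e^v-z)/2$. The function $(w+i)^2\Phi'(w)$
differs by a constant from the Cauchy transform of the Schwartz function
$(x+i)^2L'(x)$, so it is bounded and continuous in the closed upper half
plane. The minimum principle for bounded harmonic functions then yields
\begin{equation}
{\rm Re}\,[-(w+i)^2\Phi'(w)]\ge\sqrt\pi\,z\ ,\qquad{\rm Im}\,w>0\ ,
\label{d1}
\end{equation}
and this inequality persists at $z=1$. The variable $s=1/(w+i)$ maps the
half plane onto a disc, and Eq.~(\ref{d1}) states that
${\rm Re}\,d\Phi/ds\ge\sqrt\pi z$ there. Integrating along a chord, as in
the Noshiro--Warschawski univalence criterion~\cite{duren}, we find
\begin{equation}
|\Phi(Y_-)-\Phi(Y_+)|\ge\sqrt\pi\,z\,|s(Y_-)-s(Y_+)|\ .\label{d2}
\end{equation}

This bound converts an error in $L$ into a relative error in $\chi_{nc}$.
Put $x=\tan(\theta/2)$, and let $\delta(x)$ be real and even. Assume that,
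as a $2\pi$--periodic function of $\theta$, it vanishes at $\theta=\pi$ and
has a Lipschitz first derivative. Let $\delta_m$ be its Fourier
coefficients, and let $\delta\Phi$ and $\delta\chi$ be given by
Eq.~(\ref{a4}) with $\delta$ in place of $L$. The variable $\xi=2is-1$
ranges over the unit disc and equals $e^{i\theta}$ on the real axis. Since
$-{\rm Im}\,\delta\Phi/\pi$ is the Poisson integral of $\delta$,
\[
\delta\Phi={\rm const}-2\pi i\sum_{m\ge1}\delta_m\xi^m\ ,\qquad
\Big|\frac{d\,\delta\Phi}{ds}\Big|\le4\pi\sum_{m\ge1}m|\delta_m|\ .
\]
Carlson's inequality~\cite{carlson} states that
$(\sum\beta_m)^4\le\pi^2\sum\beta_m^2\sum m^2\beta_m^2$ for
$\beta_m\ge0$, $m\ge1$. Together with Parseval's identity, it gives
$\sum m|\delta_m|\le\frac12(\|\partial_\theta\delta\|\,
\|\partial_\theta^2\delta\|)^{1/2}$, with norms in $L^2(-\pi,\pi)$.
Integrating along the same chord and dividing by Eq.~(\ref{d2}), we obtain
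for all $q$ and $\omega$
\begin{equation}
\frac{|\delta\chi|}{|\chi_{nc}|}\le\frac{2\sqrt\pi}z\,
\big(\|\partial_\theta\delta\|\,\|\partial_\theta^2\delta\|\big)^{1/2}\ .
\label{d3}
\end{equation}

To prove Eq.~(\ref{R1}), set $u=x^2$ and write $L_N-L=\sum_{l>N}d_l$, where
\[
d_l=L_{l-1}-L_l=\ln\Big(1+\frac zS\Big)\ge0\ ,\qquad
S=\frac{l!}{u^l}\;e_l(u)\,[e_{l-1}(u)-z]\ .
\]
The function $S$ is a combination of powers $u^j$, $|j|\le l$, with
nonnegative coefficients, which are smallest at $z=1$. In
$e_l\,(e_{l-1}-1)$, the coefficients of $u^m/m!$ for $m=l-1,l,l+1$ are
$2^{l-1}-1$, $2^l-2$ and $2^{l+1}-l-3$. Therefore, for $l\ge6$,
\begin{equation}
S\ge S_0\Big[\frac l{2u}+1+\frac{2u}{l+1}\Big]\ ,\qquad
S_0=\frac{119}{128}\,2^l\ .\label{e1}
\end{equation}
Let a dot denote the derivative with respect to $t=\ln u$. The ratios
$\mu_1=\dot S/S$ and $\mu_2=\ddot S/S$ are the first two moments of a
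probability distribution on $[-l,l]$, so $\mu_1^2\le\mu_2\le l^2$. With
$p=z/(S+z)$,
\[
|\dot d_l|=p\,|\mu_1|\le\frac{lz}S\ ,\qquad
|\ddot d_l|=p\,\big|(2-p)\mu_1^2-\mu_2\big|\le\frac{l^2z}S\ .
\]
For $x>0$ one has $\partial_\theta=\sigma\partial_t$ and
$d\theta=dt/\sigma$, where $\sigma=u^{1/2}+u^{-1/2}$ and
$|\dot\sigma|\le\sigma/2$. Thus
\[
\|\partial_\theta d_l\|^2\le2l^2z^2\!\int_{-\infty}^\infty
\frac{\sigma\,dt}{S^2}\ ,\qquad
\|\partial^2_\theta d_l\|^2\le2l^2\big(l+\tfrac12\big)^2z^2\!
\int_{-\infty}^\infty\frac{\sigma^3dt}{S^2}\ .
\]
Equation~(\ref{e1}) implies
\[
\frac1S\le\frac1{S_0}\ ,\qquad
\frac{\sigma^2}S\le\frac{l+1}{2S_0}\ ,\qquad
\int_{-\infty}^\infty\frac{\sigma\,dt}S\le\frac\pi{S_0}
\bigg[\sqrt{\frac{l+1}2}+\sqrt{\frac2l}\,\bigg]\ ,
\]
where the last two terms of the bracket in Eq.~(\ref{e1}) are kept when
integrating $u^{1/2}$, and the first two when integrating $u^{-1/2}$. It
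follows that
\[
\|\partial_\theta d_l\|\,\|\partial^2_\theta d_l\|
\le\frac{\pi z^2l^2}{S_0^2}\big(l+\tfrac12\big)\Big(l+1+2\sqrt{1+1/l}\Big)
\le\frac{\pi z^2l^2(l+2)^2}{S_0^2}\ .
\]
Each $d_l$ is smooth in $\theta$ and vanishes at $\theta=\pi$. By
Eq.~(\ref{d3}), it contributes at most $2\pi l(l+2)/S_0$ to the relative
error. The sum over $l>N$ is
\[
\frac{256\pi}{119}\,\big[(N+3)^2+1\big]\,2^{-N}\ ,
\]
which is smaller than $7(N+3)^22^{-N}$ for $N\ge5$. This establishes
Eq.~(\ref{R1}).

The proof of Eq.~(\ref{R2}) uses the theorem of Gonchar and
Rakhmanov~\cite{gr}: if $\epsilon_M$ is the smallest uniform error with
which a real rational function of degree at most $M$ approximates $e^{-u}$
on $[0,\infty)$, then $\epsilon_M^{1/M}\to H$.

Suppose first that some $\chi_N$ has relative error at most $E\le1$ at a
given temperature. Fix a real $Y_-=y\ge1$ and let $Q\to\infty$. This gives
$|\Phi_N(y)-\Phi(y)|\le E|\Phi(y)|$, and $\Phi$ is bounded on $y\ge1$.
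Taking imaginary parts, using Eq.~(\ref{b3}) and exponentiating, we get
$|P(u)-1+ze^{-u}|\le{\rm const}\cdot E$ for $u\ge1$. The rational function
$(e/z)[1-P(u+1)]$ has degree at most $N$, and it approximates $e^{-u}$ on
$[0,\infty)$ to within a constant times $E$. The constants do not depend on
$N$, so $\liminf E_N(T)^{1/N}\ge H$.

The converse requires more work. Equation~(\ref{d3}) involves two weighted
derivatives of the error, whereas the theorem controls only its size. We
shall modify the best approximant in three steps, at a cost of $O(\sqrt M)$
in its degree. A quantity will be called {\em small} if its modulus is at
most $H^Me^{o(M)}$, uniformly in $x$ and $z$.

The first step enforces decay. Let $r(u)$ have degree at most $M$ and error
at most $2\epsilon_M$. Set $U=e^{\sqrt M}$, $m=\lceil4\sqrt M\,\rceil$ and
\[
r_1(x)=\frac{(1+x^2)^3\,r(x^2)}{1+(x^2/U)^m}\ ,\qquad
f(x)=(1+x^2)^3e^{-x^2}\ .
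\]
On the real axis,
\begin{equation}
(1+x^2)\,|r_1-f|\le2\epsilon_M(2U)^4+(m+4)!\;e^{1-4M}\ ,\label{f1}
\end{equation}
and the right hand side is small because $e^{-4}<H$.

The second step removes any poles close to the real axis. Let $p_j$ be the
poles of $r_1$ in the upper half plane, at most $M+m$ when counted with
multiplicity, and let $B(x)=\prod_j(x-p_j)/(x-\bar p_j)$. By the maximum
principle, $(x+i)^2r_1B$ is bounded in that half plane independently of $M$.
The same holds for $(x+i)^2fB$ in the strip $0\le{\rm Im}\,x\le1$. The three
lines theorem and Eq.~(\ref{f1}) then show that $(x+i)^2(r_1-f)B$ is small
for $0\le{\rm Im}\,x\le e^{-\sqrt M}$. On a line ${\rm Im}\,x=\eta$,
\[
-\ln|B|\le\sum_j\ln\left|\frac{\eta+{\rm Im}\,p_j}{\eta-{\rm Im}\,p_j}\right|\ ,
\]
and each term has integral $\pi^2/2$ against $d\eta/\eta$ on $(0,\infty)$.
Hence there is an $\eta\in[e^{-2\sqrt M},e^{-\sqrt M}]$ for which
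\[
-\ln|B|\le\frac{\pi^2(M+m)}{2\sqrt M}=O(\sqrt M)
\]
on the entire line. It follows that $(1+|x|^2)(r_1-f)$ is small on
${\rm Im}\,x=\eta$, and by reflection on ${\rm Im}\,x=-\eta$. Let $r_2$ be
$r_1$ minus its principal parts at the poles between these two lines. It is
real, even and bounded on the real axis, and its degree in $x^2$ is at most
$M+m$. For real $x$,
\[
r_2(x)-f(x)=\frac1{2\pi i}\oint\frac{r_1(x')-f(x')}{x'-x}\,dx'\ ,
\]
where the contour is the boundary of the strip $|{\rm Im}\,x'|<\eta$. The
subtracted parts do not contribute to this integral, as one sees by moving
the two lines to infinity. Since $1/\eta=e^{o(M)}$, the difference $r_2-f$
and its first four derivatives are small on the real axis.

The third step controls the origin, where $1-ze^{-x^2}$ vanishes at the
transition. Let $\Delta(x)$ be $r_2-f$ minus its Taylor polynomial of degree
two at $x=0$. As $\Delta$ is even, Taylor's theorem shows that
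$x^{j-4}\Delta^{(j)}(x)$ is small for $j=0,1,2$. The function
\[
R(x^2)=e^{-x^2}+\frac{\Delta(x)}{(1+x^2)^3}
\]
is rational in $x^2$, of degree at most $M+m+3$. It does not depend on $T$,
and it satisfies $R(0)=1$ and $R(\infty)=0$. Put $D=1-ze^{-x^2}$ and
$X=\Delta/[(1+x^2)^3D]$, so that $1-zR=D\,(1-zX)$. Uniformly in $z$, one has
$D\ge x^2/(1+x^2)$ and $|x^jD^{(j)}|\le{\rm const}\cdot D$ for $j=1,2$.
Consequently
\[
(1+x^2)^2\,x^{j-2}X^{(j)}(x)\quad\mbox{is small for }j=0,1,2\ .
\]
For large $M$, therefore, $P=1-zR$ is positive for $u>0$ and has the
form~(\ref{b3}) with admissible coefficients. The corresponding error in $L$
is $\delta=-\ln(1-zX)$. Since $\partial_\theta=\frac12(1+x^2)\partial_x$,
both $z^{-1}\partial_\theta\delta$ and $z^{-1}\partial^2_\theta\delta$ are
small, and $\delta$ and $\partial_\theta\delta$ tend to zero at
$\theta=0,\pm\pi$. Equation~(\ref{d3}) now shows that the relative error is
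small at all temperatures. Given $N$, choose the largest $M$ with
$M+m+3\le N$, and fill up the lists with cancelling pairs $a_k=b_k=1$. As
$M=N-O(\sqrt N)$, this gives $\sup_TE_N(T)\le H^Ne^{o(N)}$ and completes the
proof of Eq.~(\ref{R2}).

Notice that the optimality refers to sums of the form~(\ref{b1}), and that
we have no explicit value for the factor $e^{o(N)}$. Notice also that errors
are measured against $|\chi_{nc}|$. They control the real and imaginary
parts on that scale, but give no relative accuracy in the Gaussian tails of
the imaginary part, where the exact expression is available anyway.

The representation~(\ref{c2}) also determines the shape of the exact real
part, which we describe for $\omega\ge0$. The equation $h(v)=c$ is
equivalent to
\begin{equation}
-\gamma-\frac cz(1-z)+\sum_{m\ge1}\Big(c_m-\frac cz\Big)\frac{v^m}{m!}=0\ .
\label{g1}
\end{equation}
By Descartes' rule for power series~\cite{polya}, the number of positive
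roots is at most the number of sign changes of the coefficients. The $c_m$
are positive and decreasing. Hence there is at most one root if $z=1$ or
$c\le0$, and there are at most two otherwise. Moreover $h(v)\to0$ as
$v\to\infty$, because $c_m\to0$.

For $T\le T_c$, the function $h$ is positive and takes no value twice, so it
decreases strictly from $h(0)=|\zeta(1/2)|$ to zero. Equation~(\ref{c7})
shows that $\Phi(w)-2\pi i\ln w$ is regular at the origin. Thus the odd
function $F$ decreases from $\pi^2$ to $0$ on $y>0$. Using Eq.~(\ref{a3}),
\begin{equation}
{\rm Re}\,\chi_{nc}=\frac{1-n_0}{T\,g_{3/2}(z)}\;\frac1Q
\int_{Y_-}^{Y_+}h(y^2)\,dy\;-\;\frac T{8q}\,\Theta(q^2-\omega)\ ,
\label{g2}
\end{equation}
where $\Theta$ is the step function. For $T>T_c$ the same formula holds
without the last term.

Since $Y_+>|Y_-|$ for $\omega>0$, the derivative $h(Y_+^2)-h(Y_-^2)$ of the
integral is negative when $z=1$. Also, $F(Y_-)-F(Y_+)$ has the sign of
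$Y_-$. Therefore, {\em for all $q$ and all $T\le T_c$,
${\rm Re}\,\chi_{nc}$ is negative and strictly decreasing on
$0\le\omega<q^2$, jumps by $T/8q$, and is positive and strictly decreasing
on $\omega>q^2$}. The condensate term in Eq.~(\ref{a1}) has the same signs,
so $|\chi|\ge|\chi_{nc}|$ at real energies. The upper bounds on the relative
error found above thus hold there for the total susceptibility as well.

For $T>T_c$, $K$ increases from $-\gamma<0$ and has a single zero $v_0$,
with $v_0<\gamma$ by Eq.~(\ref{c5}). On $[0,v_0]$ the function $h$ takes no
value twice, and hence increases. On $(v_0,\infty)$ it is positive, tends to
zero at both ends, and takes no value more than twice. It follows that
$G(y)=h(y^2)$ increases strictly from $G(0)<0$ up to some point $y_*$, and
then decreases strictly to zero. In particular, $F$ rises from $F(0)=0$ and
then falls back to zero, so $F>0$ on $y>0$. This gives
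${\rm Re}\,\chi<0$ for $\omega\le q^2$.

For $y=Y_-\ge0$, the slope of ${\rm Re}\,\chi$ has the sign of
$G(y+Q)-G(y)$. This difference is positive up to $y=\max(0,y_*-Q)$,
decreases strictly from there to $y_*$, and is negative for $y\ge y_*$.
Furthermore, Eq.~(\ref{g2}) is positive once $Y_-\ge\sqrt{v_0}$.
Consequently, {\em for all $q$ and all $T>T_c$, ${\rm Re}\,\chi$ has exactly
one positive zero $\omega_0$, which satisfies}
\begin{equation}
q^2<\omega_0<q^2+2q\sqrt{\gamma T}\ ,\label{g3}
\end{equation}
{\em and on $\omega\ge q^2$ it rises strictly to a single maximum and then
falls strictly to zero}.

The height of the positive part is limited at every temperature by
\begin{equation}
{\rm Re}\,\chi_{nc}(q,\omega;T)<C\,\frac{1-n_0}T\ ,\qquad
C=\frac{|\zeta(1/2)|}{\zeta(3/2)}=0.5590\ldots\label{R3}
\end{equation}
The constant cannot be lowered, since for $T\le T_c$ it is approached in
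Eq.~(\ref{g2}) by letting $\omega\downarrow q^2$ and then $q\to0$. To prove
the bound it is enough to show that $h(v)<Cg_{3/2}(z)$ for $v>0$, that is,
$K(v)<C\lambda(1)(e^v-z)$. Write $C\lambda(1)-c_1=\sum_{j\ge0}z^j\tau_j$,
where
\[
\tau_j=\frac C{(j+1)^{3/2}}-\frac12\int_0^1\frac{t\,dt}{(j+t)^{3/2}}
\le\frac{C-1/4}{(j+1)^{3/2}}\ .
\]
Equation~(\ref{c6}) gives $\sum_j\tau_j=0$, and Eq.~(\ref{c4}) gives
$\gamma\ge\frac12\sum_{j\ge1}(1-z^j)(j+1)^{-3/2}$. Hence
\[
c_1-C\lambda(1)=\sum_{j\ge1}(1-z^j)\,\tau_j
\le\big(2C-\tfrac12\big)\gamma\le0.62\,\gamma\ .
\]
For $m\ge2$, Eq.~(\ref{c5}) gives $C\lambda(1)-c_m\ge C-1/3>0.22$.
Collecting terms,
\[
C\lambda(1)(e^v-z)-K(v)\ge\gamma-0.62\,\gamma v+0.11\,v^2\ .
\]
This is positive for $v>0$, because $0\le\gamma\le1$ and $0.62^2<0.44$.

These properties fix the number of solutions of the real dispersion relation
$V\,{\rm Re}\,\chi=1$ associated with the RPA response $\chi/(1-V\chi)$, for
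any repulsive coupling $V=V(q)>0$. Below $T_c$, the total real part is
negative for $\omega<q^2$ and falls from $+\infty$ to $0$ on $\omega>q^2$.
There is then exactly one positive solution at every $q$. At $T_c$ there is
at most one. Above $T_c$ there are at most two, and there is none unless
\begin{equation}
V>T/C=1.788\ldots\times T\ .\label{g4}
\end{equation}
The last condition quantifies the known absence of zero sound in a weakly
interacting normal Bose gas~\cite{griffin}. These statements concern the
real part of the RPA denominator, and do not count its complex zeros.

Finally, the approximants defined by Eq.~(\ref{b4}) preserve the zeroth and
second order sum rules of~\cite{mp}. Each $\chi_N$ is analytic at
$\omega=\infty$. Its real part is even, and its imaginary part is
$O(\omega^{-2N-1})$ by Eq.~(\ref{b3}). For $N\ge2$, expanding
Eq.~(\ref{b1}) therefore gives
\[
\chi_N=\frac{f_N}{\omega^2}+O(\omega^{-4})\ ,\qquad
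f_N=\frac{q^2T^{3/2}}{2\pi}\sum_{k=1}^N(b_k-a_k)\ .
\]
Closing the contour in the upper half plane, one finds without any
truncation error
\begin{equation}
\int_0^\infty d\omega\,{\rm Re}\,\chi_N=0\ ,\qquad
\int_0^\infty d\omega\,\big(\omega^2\,{\rm Re}\,\chi_N-f_N\big)=0\ .
\label{h1}
\end{equation}
The limit $\omega\to\infty$ of Eq.~(\ref{R1}) shows that $f_N$ reproduces
the $f$--sum rule value $2q^2(1-n_0)$ within the same relative error as
$\chi_N$ itself.

In summary, the susceptibility of the free Bose gas is given, above and
below the transition, by one finite sum of elementary functions whose
relative error decreases exponentially and uniformly in momentum, energy and
temperature. Coefficients taken from the roots of the truncated exponential
series give the explicit bound $7(N+3)^22^{-N}$. The best coefficients give
$H^{N+o(N)}$, and this rate cannot be improved at any temperature by sums of
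the same form.

The power series behind these estimates also shows that the real part
changes sign exactly once at positive energies, and that its non--condensate
contribution obeys the sharp bound~(\ref{R3}). As a consequence, the real
RPA dispersion relation has a unique positive solution in the condensed
phase, and none in the normal phase unless the coupling exceeds $T/C$.

\end{document}
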